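\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Limit varieties and the overdetermined Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solvability of the Cauchy problem in a half-space for an overdetermined system with constant coefficients is equivalent to a Phragm\'en--Lindel\"of principle on its characteristic varieties.
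We find three geometric conditions that are necessary for this principle, and prove that they are sufficient for algebraic surfaces of any codimension, and more generally whenever certain limits of the variety are affine.
This extends H\"ormander's characterization of evolution operators to all systems in at most four variables, and makes their solvability decidable.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a linear partial differential equation is whether its \emph{Cauchy problem} can be solved: if the right hand side vanishes in the past, is there a solution that vanishes in the past?
For constant coefficients one expects to read the answer from the complex zeros of the symbol.

For a single equation this can be done.
If the initial hyperplane is noncharacteristic, the condition is hyperbolicity.
In 1968 H\"ormander \cite{H68} treated an arbitrary hyperplane, and found a necessary and sufficient condition on the roots of the symbol near real frequencies.
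The same question makes sense for any system.
Let $C^\infty_+$ be the space of smooth functions on $\RR_t\times\RR^n$ that vanish for $t\le0$, and let $D=-i\partial$.

\begin{definition}
An $l\times k$ polynomial matrix $A$ defines a system \emph{of evolution} if $A(D)u=f$ has a solution $u\in(C_+^\infty)^k$ for every compatible $f\in(C_+^\infty)^l$.
Here $f$ is compatible if $b(D)f=0$ for all polynomial rows $b$ with $bA=0$.
\end{definition}

Such systems were studied by Nacinovich \cite{Nac}.
Using the fundamental principle of Ehrenpreis and Palamodov \cite{Ehr,Pal}, Boiti and Nacinovich \cite{BN} showed that evolution is equivalent to a Phragm\'en--Lindel\"of principle on the varieties of the associated primes of $A$, and they compared this principle with H\"ormander's condition; see also \cite{BG}.
The principle quantifies over all plurisubharmonic functions, so the problem remains to decide it from the geometry of the variety.
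In ultradifferentiable classes, Boiti and Meise did so for curves \cite{BM04} and for noncharacteristic quadrics \cite{BM11}.
We know of no such characterization when the dimension and the codimension both exceed one.
The first case is that of surfaces in $\CC^4$.

\medskip

We settle the problem for surfaces of every codimension.
The answer consists of three conditions on limits of the variety under real translations and dilations (Definition~\ref{def:conditions}).
One is H\"ormander's condition imposed at all scales, one limits growth, and one asks that certain \emph{velocity varieties} have real points.
The conditions are necessary in every dimension (Theorem~\ref{thm:nec}).
They are sufficient whenever the velocity varieties that arise far from the origin are affine (Theorem~\ref{thm:suff}), and this is automatic for surfaces.
Together with H\"ormander's theorem, this characterizes the systems of evolution in at most four variables by a decidable criterion (Corollary~\ref{cor:four}).
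The analogue of H\"ormander's condition alone is not enough (Example~\ref{ex:main}).

Limit varieties were used by Braun, Meise and Taylor \cite{BMT04,BMT06} for other Phragm\'en--Lindel\"of principles on surfaces, and we borrow this idea from them.
The difficulty in our problem is that the limiting principle has nonzero solutions of linear growth, so compactness alone proves nothing.
We follow such a solution through an unbounded range of scales, along a holomorphic curve that approaches a real velocity.

Our results do not cover every variety.
If the dimension is at least three, the codimension is at least two, and non-affine velocity varieties occur, we prove only that the conditions are necessary.

\medskip

Section~\ref{sec:prelim} recalls the Phragm\'en--Lindel\"of principle and introduces the three conditions.
Section~\ref{sec:nec} proves necessity, and Section~\ref{sec:suff} proves sufficiency.
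Section~\ref{sec:surf} applies these results to surfaces and hypersurfaces, and ends with examples.

\section{Preliminaries}\label{sec:prelim}

Points of $\CC\times\CC^n$ are written $\theta=(\tau,\zeta)$.
The norm $|\cdot|$ is the sum of the moduli of the coordinates, $\HH$ is the open upper half-plane, and $s^\pm=\max(\pm s,0)$.
Throughout, $V\subseteq\CC\times\CC^n$ is an irreducible variety of dimension $d$.
We use standard facts on semialgebraic sets \cite{BCR} and analytic sets \cite{Chi} freely.

\subsection{The Phragm\'en--Lindel\"of principle}
The \emph{characteristic varieties} of $A$ are the sets $\{\theta: p(-\theta)=0\text{ for all }p\in\mathfrak p\}$, where $\mathfrak p$ is an associated prime of the quotient of $\CC[\tau,\zeta]^k$ by the rows of $A$.
A function on $V$ is called plurisubharmonic (psh) if it is locally bounded above, is psh at regular points, and is extended to singular points by its upper limit.
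Put
\[
\rho(\theta)=|\im\zeta|+\log(2+|\theta|).
\]

\begin{definition}
$V$ satisfies (PL) if there is $\beta>0$ such that every psh function $u$ on $V$ with
\begin{equation}\label{eq:hyp}
u\le\rho+(\im\tau)^+\qquad\text{and}\qquad \sup_V u/\rho<\infty
\end{equation}
satisfies $u\le\beta\rho$.
\end{definition}

\begin{theorem}[{\cite{BN}; see also \cite{BG}}]\label{thm:BN}
A system is of evolution if and only if each of its characteristic varieties satisfies \textup{(PL)}.
\end{theorem}

\begin{remark}
The theorem is stated in these sources for pairs of convex sets.
For the pair $\{t\le0\}\subset\RR^{1+n}$, after absorbing constants, the principle says that $u\le\rho+|\im\tau|$ and $u=O(\rho+(\im\tau)^-)$ imply $u\le\beta(\rho+(\im\tau)^-)$.
This clearly implies (PL).
For the converse, apply (PL) to the psh function that equals $\max(u-1,\rho)$ for $\im\tau>0$ and $\rho$ elsewhere.
\end{remark}

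With our sign convention, H\"ormander's result reads as follows.

\begin{theorem}[{\cite{H68}, \cite[Theorem 12.8.1]{H2}}]\label{thm:H}
A scalar operator $P(D)$ is of evolution if and only if there is a constant $C$ with the following property.
Every root $\tau(\zeta)$ of $P(-\tau,-\zeta)=0$ that is holomorphic on a ball with real center and radius $C$ has $\inf\im\tau\le C$ on that ball.
\end{theorem}

\subsection{Limit varieties}
A \emph{frame} is a tuple $\omega=(a,y,\xi,r)$ with $a\in\RR$, $\xi\in\RR^n$ and $y,r>0$.
It defines coordinates
\[
h=(\tau-a)/y,\qquad x=(\zeta-\xi)/r,
\]
and $V_\omega$ denotes $V$ written in these coordinates.
We write $T_j\to T$ if every point of $T$ is a limit of points of $T_j$, and every cluster point of points of $T_j$ lies in $T$.

\begin{definition}
A \emph{limit variety of aperture} $\kappa\in[0,\infty)$ is a set $T=\lim V_{\omega_j}$, where $r_j\to\infty$ and $r_j/y_j\to\kappa$.
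It is \emph{remote} if the frames can be chosen with $|\xi_j|/r_j\to\infty$.
\end{definition}

\begin{lemma}\label{lem:limits}
\begin{enumerate}
\item A sequence of algebraic sets of bounded degree and of the same pure dimension has a convergent subsequence. The limit is empty or algebraic of that pure dimension.
\item Every limit variety is the limit along a semialgebraic curve of frames with the same aperture, along which $|\xi|/r\to\infty$ in the remote case. In particular one may assume that $\log(2+|a_j|+y_j+|\xi_j|)=o(r_j)$.
\item Let $T$ be a limit variety of aperture $\kappa$. If $T_{\omega_j}\to T'$ and $\kappa r_j/y_j\to0$, then $T'$ is a limit variety of aperture $0$.
\item For rational $p,q$, the sets $T_{(0,\lambda^p,0,\lambda^q)}$ converge as $\lambda\to\infty$. Each component of the limit is invariant under these dilations.
\end{enumerate}
\end{lemma}

\begin{proof}
The Chow variety of cycles of given dimension and degree in projective space is compact, and supports vary continuously on it.
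This gives (1).
Part (2) is curve selection for the semialgebraic set of tuples formed by $1/r$, $r/y$, $r/(r+|\xi|)$ and the Chow point of $V_\omega$.
Along the curve, $r$ grows like a positive power of the parameter and the other entries of the frame are polynomially bounded.
Part (3) is a diagonal argument.
Part (4) holds because an orbit of a diagonal one-parameter group in projective space converges to a fixed point.
\end{proof}

\subsection{Three conditions}
Let $Z$ be a component of a limit variety on which $h$ is not constant, and let $Z_c=\{x:(c,x)\in Z\}$.
We call $Z$ \emph{conic of exponent} $q\in\mathbb Q$ if it is invariant under $(h,x)\mapsto(\lambda h,\lambda^qx)$ for all $\lambda>0$.
In that case, if $q=l/k$ and $F$ is any component of $Z_1$, irreducibility gives
\begin{equation}\label{eq:conic}
Z\cap\{h\ne0\}=\{(\lambda^k,\lambda^lx):\lambda\in\CC^*,\ x\in F\}.
\end{equation}
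So the origin lies on all components of the fibers over $h\neq0$, or on none.
When $q=\pm1$, the fiber $Z_1$ is irreducible, and we call it a \emph{velocity variety}.
The words ``aperture'' and ``remote'' are applied to $Z$ and $Z_1$ as to the limit variety they come from.

\begin{definition}\label{def:conditions}
We consider the following conditions on $V$.
\begin{itemize}
\item[(H)] No component of a limit variety of aperture $0$ lies in a hyperplane $h=c$ with $c\in\HH$.
\item[(G)] Every conic component $Z$ of aperture $0$ and exponent $|q|>1$ has $0\in Z_1$.
\item[(R)] There is $C_R\geq1$ such that every velocity variety of aperture at most $1/C_R$ that has a point of norm at most $1$ has a real point of norm at most $C_R$.
\end{itemize}
\end{definition}

\section{Necessity via multipliers}\label{sec:nec}

\subsection{Passing to a limit variety}
We first show that (PL) is inherited by each component of a limit variety.
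The quadratic cutoff in the proof is a standard device, cf.\ \cite{MTV}.

\begin{lemma}\label{lem:lift}
Suppose that $V$ satisfies \textup{(PL)} with constant $\beta$, and let $Z$ be a component of a limit variety $T$ of aperture $\kappa$.
Let $b$ be continuous on $\overline\HH\times\CC^n$ and psh in the interior, with $b-|\im x|$ bounded above.
Assume that $b\le|\im x|$ on $Z\cap\{h\in\RR\}$.
If $\kappa>0$, assume also that $b\le|\im x|+\kappa^{-1}\im h$ on $Z\cap\{h\in\HH\}$.
Then $b\le3\beta|\im x|$ on $Z\cap\{h\in\HH\}$.
\end{lemma}

\begin{proof}
By continuity it suffices to treat a point $p$ that lies on no other component of $T$.
Take $R$ larger than $|p|$ and $\sup(b-|\im x|)$.
Let $g$ be a polynomial that vanishes on the other components but not at $p$, and put $G=g/(h+i)^{1+\deg g}$.
Scale $g$ so that $|G|\le1/2$ when $h\in\overline\HH$ and all $|x_k|\le R$.
For $\varepsilon>0$ set
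\[
b'=b-\frac1R\re\sum_kx_k^2+\varepsilon\log|G|,\qquad
Q=\{h\in\overline\HH,\ |h|\le R',\ |x_k|\le R\text{ for all }k\},
\]
where $R'>R$ is so large that $\varepsilon\log|G|<-R$ on the face $|h|=R'$.

The term $-\re x_k^2/R$ is at most $|\im x_k|$ on $Q$, and at most $2|\im x_k|-R$ when $|x_k|=R$.
Hence $b'<3|\im x|$ on $T\cap\partial Q$.
Moreover $b'<3|\im x|+K\im h$ on $T\cap Q$.
Here $K=1/\kappa$ if $\kappa>0$, and some finite $K$ exists by compactness if $\kappa=0$.

Choose frames $\omega_j$ as in Lemma~\ref{lem:limits}(2).
Since $b'$ is upper semicontinuous, both inequalities hold on $V_{\omega_j}$ for large $j$.
Define $u_j=r_j\max(b'/3,|\im x|)$ on $V_{\omega_j}\cap Q$, and $u_j=|\im\zeta|$ on the rest of $V$.
This function is psh and satisfies \eqref{eq:hyp} for large $j$.
Applying (PL) at points that tend to $p$ gives $b'\le3\beta|\im x|$ at $p$.
Now let $\varepsilon\to0$ and then $R\to\infty$.
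\end{proof}

\subsection{A multiplier}
For an integer $m\ge1$ define
\[
\Psi(z)=\frac1m\sum_{k=0}^{m-1}\re\frac{2^kz}{z+2^ki}\quad(z\in\overline\HH),\qquad\Psi(\bar z)=\Psi(z).
\]
This function is nonnegative, $1$-Lipschitz, harmonic off $\RR$, and continuous at $\infty$, and $\Psi(i)\ge1/2$.
For real $s$ the $k$th term is $2^ks^2/(4^k+s^2)$.
So $\Psi(s)$ is an increasing function of $|s|$, and $\Psi(s)\le4|s|/m$.
The function $|\im z|-\Psi(z)$ is subharmonic on $\CC$, because the jump of its normal derivative across $\RR$ is nonnegative.
It plays the role of the classical multipliers for functions of exponential type.

For $X\ge1$, the function
\[
B(z,x)=X\Psi(z)+\sum_{k=1}^n\bigl(|\im x_k|-X\Psi(x_k/X)\bigr)
\]
is therefore psh on $\HH\times\CC^n$.
For $z\in\overline\HH$ it satisfies
\begin{align}
B(z,x)&\le|\im x|+X\im z+4X|z|/m,\label{eq:B1}\\
B(z,x)&\le3|\im x|+X\im z\qquad\text{if }\max_k|x_k|\ge X|z|,\label{eq:B2}\\
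B(i,x)&\ge X/2-4|x|/m.\label{eq:B3}
\end{align}
Indeed, \eqref{eq:B1} and \eqref{eq:B3} follow from $0\le\Psi(s)\le|\im s|+4|s|/m$ for complex $s$.
For \eqref{eq:B2}, take $s=x_k/X$ with $|s|\ge|z|$, and use
$\Psi(z)\le\Psi(|s|)+\im z\le\Psi(s)+2|\im s|+\im z$.

\begin{theorem}\label{thm:nec}
If $V$ satisfies \textup{(PL)}, then it satisfies \textup{(H)}, \textup{(G)} and \textup{(R)}.
\end{theorem}

\begin{proof}
If $Z$ violates (H), then Lemma~\ref{lem:lift} applies to every constant $b$, which is absurd.

Now let $Z$ be conic of exponent $q\ne0$ with $0\notin Z_1$.
Put $z=h$ if $q>0$ and $z=-1/h$ if $q<0$.
By \eqref{eq:conic} we have $|x|\ge c|z|^{|q|}$ on $Z$ for some $c>0$.
In particular $Z$ does not meet $h=0$ when $q<0$.

Suppose that $|q|>1$ and $\kappa=0$.
Then \eqref{eq:B2} applies on $Z$ once $|z|$ exceeds some $R_X$, and \eqref{eq:B1} applies elsewhere.
So Lemma~\ref{lem:lift} applies to $b=(B-4XR_X/m)/3$.
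Evaluate at a fixed point $(i,x)\in Z$ and let $m\to\infty$.
By \eqref{eq:B3}, $X/2\le9\beta|\im x|$ for every $X$.
This contradiction proves (G).

Suppose that $q=\pm1$, and put $X=18\beta+1$.
Assume that $\kappa\le1/(X+1)$, and that $Z_1$ has a point of norm at most $1$ but no real point with $\max|x_k|\le X$.
By compactness and homogeneity there is $c>0$ such that $|\im x|+\im z\ge c|z|$ at all points of $Z$ with $z\in\overline\HH$ and $\max|x_k|\le X|z|$.
For $m\ge4X/c$, inequalities \eqref{eq:B1} and \eqref{eq:B2} give
\[
B\le3|\im x|+(X+1)\im z\qquad\text{on }Z\cap\{h\in\overline\HH\}.
\]
If $q=1$, Lemma~\ref{lem:lift} applies to $b=B/3$.
If $q=-1$, it applies as well, because $Z$ also occurs with aperture $0$: use Lemma~\ref{lem:limits}(3) with the frames $(0,\lambda,0,1/\lambda)$.
Evaluating at a point $(i,x)\in Z$ with $|x|\le1$ and letting $m\to\infty$, we get $X/2\le9\beta$, a contradiction.
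Thus (R) holds with $C_R=n(X+1)$.
\end{proof}

\section{Sufficiency via real velocities}\label{sec:suff}

This section is devoted to the following converse.

\begin{theorem}\label{thm:suff}
Suppose that $V$ satisfies \textup{(H)}, \textup{(G)} and \textup{(R)}, and that every remote velocity variety of $V$ is an affine subspace of $\CC^n$.
Then $V$ satisfies \textup{(PL)}.
\end{theorem}

We assume these hypotheses throughout the section.
We also assume that $\tau$ is not constant on $V$, since otherwise (PL) is trivial.
The plan is to show that a failure of (PL) at one scale forces a failure at a much larger scale, taken from a list of bounded length.

\subsection{Almost conic sheets}
Call a set $I$ of $d-1$ indices \emph{independent} if $\tau$ and $\zeta_I=(\zeta_k)_{k\in I}$ are algebraically independent on $V$.
For each such $I$, fix a nonzero polynomial $\Delta_I(\tau,\zeta_I)$ such that $V$ is a finite unramified covering over $\{\Delta_I\ne0\}$.
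For $k\notin I$, fix a nonzero polynomial $p_{I,k}(\tau,\zeta_I,\zeta_k)$ that vanishes on $V$.
Let $\mathcal F$ be the finite set of all these polynomials, and let $N\geq1$ bound their degrees.

Given a sequence of frames, write a nonzero polynomial $p$ in the coordinates $(h,x)$ and divide by its largest coefficient.
A limit $\tilde p$ of the results is nonzero, and it vanishes on the limit variety if $p$ vanishes on $V$.
Hence if $(h,x_I)$ are algebraically independent on a component $Z$, then $I$ is independent.
We then say that $I$ is independent \emph{for $Z$}.
Such an $I$ exists whenever $h$ is not constant on $Z$.

Given a sign $q=\pm1$, we put $z=h$ if $q=1$ and $z=-1/h$ if $q=-1$, and
\[
\sigma=x/z,\qquad\alpha=\sigma_I,\qquad\omega^\lambda=(a,y\lambda^q,\xi,r\lambda).
\]
Passing from $\omega$ to $\omega^\lambda$ divides $z$ by $\lambda$ and leaves $\sigma$ unchanged.

Fix $q$, $I$, an open polydisc $P\subseteq\CC^{d-1}$ and $M\ge1$, and let $P'$ be the concentric polydisc of half the radius.
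A \emph{sheet} of $V_\omega$ is a branch $\sigma=\sigma(z,\alpha)$ of $V_\omega$ over $\{|z-1|<1/2\}\times P$ on which $\Delta_I\ne0$ and $|\sigma|\le M$.
Its \emph{defect} is
\[
\sup|\sigma(z,\alpha)-\sigma(1,\alpha)|+1/r+r/|\xi|.
\]

\begin{lemma}\label{lem:affine}
There are $C,\delta,\kappa_0>0$ with the following property.
For every sheet with $r/y\le\kappa_0$ and sufficiently small defect $\varepsilon$, there are an affine map $Y\colon\CC^{d-1}\to\CC^n$ and a point $v\in\RR^n$ such that
\[
Y(v_I)=v,\qquad|v|\le C,\qquad\sup_P|Y|\le M,\qquad\sup_{P'}|\sigma(1,\cdot)-Y|\le C\varepsilon^\delta.
\]
\end{lemma}

\begin{proof}
Put $\kappa_0=1/(C_RM)$.
Let $\mathcal Y$ be the set of affine maps $Y$ with $Y(\alpha)_I=\alpha$ and $\sup_P|Y|\le M$ whose image has a real point of norm at most $C_RM$.

Consider a sequence of sheets with $r/y\le\kappa_0$ and defects tending to $0$.
A subsequence converges to a map $\sigma(\alpha)$ that does not depend on $z$.
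This map parametrizes an open part of a component $Z$ of a remote limit variety.
So $Z$ is conic of exponent $q$, and $\sigma(P)$ is open in $qZ_1$.
By hypothesis $\sigma$ is affine.
The set $Z_1/M$ is a velocity variety of aperture at most $1/C_R$, so (R) shows that $\sigma\in\mathcal Y$.

Let $f(\varepsilon)$ be the supremum of the uniform distance on $P'$ from $\sigma(1,\cdot)$ to $\mathcal Y$, over these sheets of defect at most $\varepsilon$.
We have shown that $f(\varepsilon)\to0$.
Sheets are connected components of the members of a semialgebraic family, so they form a semialgebraic family.
Thus $f$ is semialgebraic, and $f(\varepsilon)=O(\varepsilon^\delta)$ for some $\delta>0$.
\end{proof}

\subsection{Charged frames}
Suppose from now on that (PL) fails.
Then there are psh functions $u_j\ge0$ satisfying \eqref{eq:hyp} with $S_j=\sup u_j/\rho\to\infty$.
To avoid repeated extraction of subsequences, we fix a nonprincipal ultrafilter on the indices $j$, take limits along it, and drop $j$ from the notation.
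Statements are meant for almost all $j$, and constants do not depend on $j$.
For positive sequences, $f\ll g$ means $\lim f/g=0$, and $f\lesssim g$ means $\lim f/g<\infty$.
We write $f\asymp g$ if $f\lesssim g\lesssim f$.

\begin{definition}
A sequence of frames $\omega$ is \emph{charged} if $\log(2+|a|+y+|\xi|)\lesssim r$ and there are points $\theta\in V$ with $u(\theta)\gtrsim Sr$ whose coordinates $(h,x)$ converge in $\HH\times\CC^n$.
\end{definition}

Charged frames exist: choose $\theta$ with $u(\theta)\ge S\rho(\theta)/2$, and take $(\re\tau,\im\tau,\re\zeta,\rho(\theta))$.
At the points in the definition we have $\rho\lesssim r$, so \eqref{eq:hyp} gives $y\gtrsim Sr$.
As $\log(2+y)\lesssim r$, every charged frame has $1\ll r\ll y$.
Hence $T=\lim V_\omega$ is a limit variety of aperture $0$.
For $p\in T$ put
\[
\varphi(p)=\sup\Bigl\{\lim\frac{u(\theta)}{Sr}:\ \theta\in V,\ (h,x)\to p\Bigr\}.
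\]
Then $0\le\varphi\le|x|+C$, and $\varphi=0$ where $\im h<0$.

For a component $Z$ on which $h$ is not constant, let $w(h)$ be the largest value of $\dist(0,F)$ over the components $F$ of $Z_h$.
This function is semialgebraic.
Put $z_\infty(h)=h$, and $z_e(h)=-1/(h-e)$ for real $e$.

\begin{lemma}\label{lem:end}
Let $\omega$ be charged.
There is a component $Z$ of $T$, with $h$ not constant, such that $\varphi>0$ on a subset of positive measure of $Z\cap\{h\in\HH\}$.
Moreover there are $e\in\RR\cup\{\infty\}$, $c>0$ and a sequence of points $(h,x)\in Z$ along which $h\to e$, $w(h)\to\infty$, and
\begin{equation}\label{eq:end}
\im z_e\ge c|z_e|,\qquad|x|\le|z_e|/c,\qquad\varphi(h,x)\ge c|z_e|.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: $\varphi$ is psh at regular points.}
Near any point of $T$, a suitable linear projection exhibits both $T$ and $V_\omega$ as branched coverings of a $d$-dimensional polydisc.
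The maxima of $u/(Sr)$ over the fibers are psh and uniformly bounded, so they converge in $L^1_{\mathrm{loc}}$ to a psh function.
By Hartogs' lemma and the sub-mean value inequality, this function is the maximum of $\varphi$ over the fibers of $T$.
Hence $\varphi$ is psh on $T_{\mathrm{reg}}$.
As $\varphi$ is positive at some point over $\HH$, it is positive on a set of positive measure in some component $Z$.
By (H), $h$ is not constant on $Z$.

\emph{Step 2: $\varphi$ is constant along fibers.}
Choose a linear map $\pi\colon\CC^n\to\CC^{d-1}$ and a finite set $J\subset\CC$ such that $(h,\pi x)$ is a finite map on $Z\cap\{h\notin J\}$.
Let $\Sigma$ be the image of $Z\setminus T_{\mathrm{reg}}$, and enlarge $J$ so that $\Sigma$ contains no hyperplane $h=c$ with $c\notin J$.
The maximum of $\varphi$ over the fibers, defined off $\Sigma$, extends to a psh function $\psi(h,\alpha)$ on $(\CC\setminus J)\times\CC^{d-1}$.
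It vanishes for $\im h<0$.

We show that $\psi$ does not depend on $\alpha$, by an argument that goes back to Lelong (cf.\ \cite{LG}).
Given $h_0\notin J$, take a Jordan domain $G\Subset\CC\setminus J$ that contains $h_0$ and meets the lower half-plane.
Let $f$ be holomorphic on $G$, with positive real part whose boundary values are continuous and vanish for $\im h\ge0$.
For fixed $\alpha$ and large $m$, the maximum principle for
$h\mapsto\psi(h,e^{m(f(h)-f(h_0))}\alpha)$
bounds $\psi(h_0,\alpha)$ by the maximum of $\psi$ on $\overline G\times\{|\alpha|\le1\}$.
So $\psi(h_0,\cdot)$ is bounded, hence constant.

Thus $\psi=\psi(h)$ is subharmonic.
For $h\notin J$, Liouville's theorem shows that $\varphi$ is constant on a dense open subset of each component of $Z_h$, and $\psi(h)$ is the largest of these constants.
In particular $\psi\le w+C$.

\emph{Step 3: growth of $w$.}
We claim that $w$ is bounded near each $e\in\HH$.
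Otherwise there are components $F$ of fibers $Z_h$ with $h\to e$ and $\lambda=\dist(0,F)\to\infty$.
Let $F'$ be a component of a limit of the sets $F/\lambda$.
It has dimension $d-1$ and misses the origin.
The set $\{e\}\times F'$ lies in a component $Z'$ of $\lim T_{(0,1,0,\lambda)}$, which is invariant under dilations of $x$.
By Lemma~\ref{lem:limits}(3) and (H), $h$ is not constant on $Z'$.
So $F'$ is a component of the cone $Z'_e$ and contains the origin, a contradiction.

Next, $w=O(|z_e|)$ near each $e\in\RR\cup\{\infty\}$.
By translation we may assume that $e$ is $0$ or $\infty$.
If the claim fails, curve selection gives components $F$ with $h\to e$ and $\dist(0,F)\asymp\lambda^q$, where $\lambda=|z_e(h)|$ and $q>1$ is rational.
Dilate so that $z_e$ is divided by $\lambda$ and $x$ by $\lambda^q$.
In the limit we get a conic component of aperture $0$ and exponent $\pm q$.
One of its fibers over $|h|=1$ has a component that misses the origin.
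By \eqref{eq:conic}, this contradicts (G).

\emph{Step 4: choice of $e$.}
By Step 3, $\psi$ extends subharmonically to $\HH$.
It vanishes in the lower half-plane, so comparison with harmonic measure in half-discs shows that it tends to $0$ at real points outside $J$.
Near $e\in(J\cap\RR)\cup\{\infty\}$, apply the maximum principle in the half-annuli $\lambda/2<|z_e|<2\lambda$.
It improves $\psi=O(|z_e|)$ to $\psi=O(\im z_e)$, and it would improve $\psi=o(|z_e|)$ to $\psi=o(\im z_e)$.

If the latter held at all these $e$, we would have $\psi\le\varepsilon\sum_e\im z_e$ on $\HH$ for every $\varepsilon>0$.
This contradicts Step 1.
So $\psi\ge c|z_e|$ along a sequence tending to some $e$, and then $\im z_e\gtrsim|z_e|$ and $w\to\infty$ along it.
Finally choose $x$ with $|x|\le w(h)+1$ and $\varphi(h,x)=\psi(h)$, as Step 2 allows.
\end{proof}

The point $e$ can be detected from the polynomials in $\mathcal F$.

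\begin{lemma}\label{lem:escape}
Suppose that $w$ is unbounded near $e$, and let $I$ be independent for $Z$.
Regard the $\tilde p_{I,k}$ as polynomials in $x$ with coefficients in $\CC[h]$.
Then one of them has two nonzero coefficients whose orders at $e$ differ.
\end{lemma}

\begin{proof}
Otherwise each $\tilde p_{I,k}(h,\cdot)$, multiplied by a power of a local parameter at $e$, tends as $h\to e$ to a polynomial with the same monomials.
It involves $x_k$, because $I$ is independent for $Z$.
Hence its roots $x_k$ stay bounded as $h\to e$, uniformly for $x_I$ in some open set, which we choose to work for all $k$.
For all but finitely many $h$, every component of $Z_h$ projects dominantly to the $x_I$-space, since $(h,x_I)$ is generically finite on $Z$.
So $w$ is bounded near $e$.
\end{proof}

\subsection{Walls}
Fix the sequence $\xi$.
Expand each $p\in\mathcal F$ in powers of $\zeta-\xi$, with coefficients in $\CC[\tau]$.
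Let $\mathcal A$ be the set of real parts of the roots of the nonzero coefficients.
For $a\in\mathcal A$ write
\[
p=\sum c_{l\mu}(\tau-a)^l(\zeta-\xi)^\mu.
\]
In the frame $(a,y,\xi,r)$, a term of $p$ has size $|c_{l\mu}|y^lr^{|\mu|}$.
Two nonzero terms with different pairs $(l,|\mu|)$ have equal size along a line in the $(\log y,\log r)$-plane.
These lines, for all $p\in\mathcal F$, together with the lines $y=r$ and $r=1+|\xi|$, are the \emph{walls} of $a$.
A radius $r$ is \emph{critical} if it is the radius of a point where two nonparallel walls of some $a\in\mathcal A$ meet.
The number of critical radii is bounded independently of $j$.

\begin{lemma}\label{lem:wall}
Let $(a_0,y_0,\xi,r_0)$ be charged.
Then there are a charged frame $\omega=(a,y,\xi,r)$ with $a\in\mathcal A$ and $r\gg r_0$, and a sign $q$, such that
\begin{enumerate}
\item the line $\Gamma=\{\omega^\lambda:\lambda>0\}$ is a wall of $a$;
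\item no wall of $a$ transversal to $\Gamma$ meets it at a value $\lambda\asymp1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Z$ and $e$ from Lemma~\ref{lem:end}.
By Lemma~\ref{lem:escape}, some nonzero coefficient of some $\tilde p$ vanishes at $e$ if $e$ is finite, and is not constant if $e=\infty$.
By Hurwitz's theorem there is $a\in\mathcal A$ such that $(a-a_0)/y_0$ tends to $e$ in the first case and is bounded in the second.
Replace $a_0$ by $a$.
Now $e=0$ or $e=\infty$, and we put $q=-1$ or $q=1$ accordingly.

By \eqref{eq:end}, the frames $(a,y_0\lambda^q,\xi,r_0\lambda)$ are charged for arbitrarily large constants $\lambda$, with bounds that do not depend on $\lambda$.
A diagonal argument gives the same for a sequence $\lambda\to\infty$, which may grow as slowly as we wish.
We take it to be $\ll$ every divergent value at which this line of frames meets a transversal wall.
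The resulting frame $\omega$ satisfies (2).

By (2), all monomials $h^lx^\mu$ of a limit polynomial $\tilde p$ in the frame $\omega$ have the same weight $ql+|\mu|$.
By Lemmas~\ref{lem:end} and \ref{lem:escape}, applied to $\omega$, some $\tilde p$ has two monomials with different $l$.
The corresponding terms of $p$ have comparable sizes, so they define a wall parallel to $\Gamma$ at bounded distance from it.
Changing $y$ by a bounded factor gives (1).
\end{proof}

\begin{corollary}\label{cor:remote}
Every charged frame has $r\ll|\xi|$.
\end{corollary}

\begin{proof}
Otherwise the frame remains charged when $\xi$ is replaced by $0$.
For $\xi=0$ the walls do not depend on $j$.
So Lemma~\ref{lem:wall} yields a charged frame with $y\asymp r^{\pm1}$, contrary to $1\ll r\ll y$.
\end{proof}

\subsection{Transport along a wall}
We need the Bernstein inequality of Roytwarf and Yomdin \cite{RY}.
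If $f$ is holomorphic on a disc of radius $4R$ and algebraic, then its maximum modulus on the concentric disc of radius $2R$ is at most a constant times that on the disc of radius $R$.
The constant depends only on the degree of $f$.

\begin{proposition}\label{prop:transport}
Let $\omega$ and $q$ be as in Lemma~\ref{lem:wall}.
Let $\Lambda\gg1$ be the least divergent value of $\lambda$ at which $\Gamma$ meets a transversal wall.
Then $\omega^\Lambda$ is charged.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:remote}, $\Lambda$ exists and $r\Lambda\le1+|\xi|$.
If $q=-1$, the wall $y=r$ also gives $r\Lambda^2\le y$.

Write $p\in\mathcal F$ in the coordinates $(z,\sigma)$ of $\omega$, and group its terms by their power of $z$.
By Lemma~\ref{lem:wall}(2) and the choice of $\Lambda$, there is $\eta\ll1$ such that $p$ is a nonzero monomial in $z$ times
\begin{equation}\label{eq:edge}
p^0(\sigma)+O\bigl(\eta/|z|+|z|/\Lambda\bigr)\qquad(\eta\le|z|\le\Lambda,\ \sigma\text{ bounded}).
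\end{equation}
Here the polynomial $p^0$ has largest coefficient $1$, and it depends on $j$ but not on $z$.

Take $Z$ from Lemma~\ref{lem:end}, and $I$ independent for $Z$.
Since $\varphi>0$ on a set of positive measure, there are points $\theta_0\in V$ with $u(\theta_0)\ge c_0Sr$, for a constant $c_0>0$, whose coordinates $(z_0,\sigma_0)$ converge in $\HH\times\CC^n$.
We may choose them so that $|\Delta_I^0(\alpha_0)|$ and the norms of the polynomials $p_{I,k}^0(\alpha_0,\cdot)$ are bounded below.
After a bounded move along $\Gamma$, we have $z_0=e^{s_0}$ with $\re s_0=0$ and $0<\lim\im s_0<\pi$.

We use a small constant $\varepsilon_0$, a large constant $K$ and a small constant $\gamma$, chosen in this order.
Other constants do not depend on these three unless we say so.
Put
\[
z=e^s,\qquad\ell=\log(\varepsilon_0\Lambda),\qquad E(s)=\exp\bigl(-\min(\re s,\ell-\re s)^+\bigr).
\]
On the rectangle $\mathcal R=\{-K\le\re s\le\ell,\ -1\le\im s\le4\}$, the error in \eqref{eq:edge} is $O(\varepsilon_0E(s))$.

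\emph{Step 1: an almost affine branch.}
Let $P$ be a small polydisc about $\lim\alpha_0$.
Then $\Delta_I\ne0$ over $\mathcal R\times P$, so the branch of $V$ through $\theta_0$ is a holomorphic map $\sigma(s,\alpha)$ there.

Consider a polynomial in one variable, of degree at most $N$ and with norm bounded below.
Within a fixed disc, a connected set on which its modulus is at most $\varepsilon$ has diameter $O(\varepsilon^{1/N})$.
Apply this to $p^0_{I,k}(\alpha_0,\cdot)$.
If $P$ and $\varepsilon_0$ are small, $\sigma$ cannot leave the unit ball about $\sigma_0$, so $|\sigma|\le M$ for a constant $M$.
Apply it again to $p^0_{I,k}(\alpha,\cdot)$, along the segment from $s$ to $\ell/2$, on which $E\le E(s)$.
This gives
\[
|\sigma(s,\alpha)-\sigma(\ell/2,\alpha)|\le CE(s)^{1/N}.
\]
Thus for $\lambda=e^{\ell/2}$, the branch restricts to a sheet of $V_{\omega^\lambda}$ of defect $O(e^{-\ell/(2N)})$.
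The ratio $r\lambda/(y\lambda^q)$ of this frame tends to $0$.
Lemma~\ref{lem:affine} now provides $Y$ and $v$ such that, with a smaller $\delta$,
\begin{equation}\label{eq:close}
|\sigma(s,\alpha)-Y(\alpha)|\le CE(s)^\delta\qquad\text{on }\mathcal R\times P'.
\end{equation}

\emph{Step 2: continuation towards $v$.}
Put $\alpha(\mu)=v_I+e^{-\mu}(\alpha_0-v_I)$.
Then $\Delta_I^0(\alpha(\mu))$ is a polynomial in $e^{-\mu}$ with bounded coefficients, and it is bounded away from zero at $\mu=0$.
So it has at most $N$ zeros modulo $2\pi i$, and they are bounded away from $0$.
The set of $b\in[0,1]$ for which the ray $(1+ib)[0,\infty)$ passes within $\varepsilon$ of a zero has measure $O(\varepsilon)$.
Hence for a small constant $c_1>0$, some such ray stays at distance at least $3c_1$ from all the zeros.
Let $\Omega$ be its $2c_1$-neighborhood.
Factoring the polynomial shows that $|\Delta_I^0(\alpha(\mu))|\ge ce^{-N\re\mu}$ on $\Omega$.

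If $\gamma\le1/N$ and $\varepsilon_0$ is small, \eqref{eq:edge} shows that $\Delta_I\ne0$ over
\[
W=\{(s,\mu)\in\mathcal R\times\Omega:\ \re\mu\le1-\gamma\log E(s)\}.
\]
This set is simply connected, so $\sigma(s,\alpha(\mu))$ continues to $W$.
For fixed $s$, the coordinates of $\sigma-Y$ are algebraic functions of $e^{-\mu}$ of bounded degree.
Start from \eqref{eq:close} near $\mu=0$, and apply the Bernstein inequality along a chain of $O(1+\re\mu)$ discs.
This gives $|\sigma-Y|\le CE(s)^\delta e^{C\re\mu}$.
So for small $\gamma$,
\begin{equation}\label{eq:spiral}
|\sigma(s,\alpha(\mu))-v|\le CE(s)^{\delta/2}+Ce^{-\re\mu}
\end{equation}
whenever $\mu$ is within $c_1$ of the ray and $\re\mu\le\frac12-\gamma\log E(s)$.

\emph{Step 3: a curve that is almost real on its boundary.}
On $\mathcal R_0=\mathcal R\cap\{0\le\im s\le\pi\}$ define
\[
f(s)=\log\cosh\bigl(\gamma(s-\ell/2)\bigr),\qquad\mu(s)=(1+ib)\bigl(f(s_0)-f(s)\bigr).
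\]
For $\gamma\le1/4$ we have $|f'|\le\gamma$.
For real $s\in[0,\ell]$, the number $f(0)-f(s)$ is nonnegative, and it lies between $-\gamma\log E(s)-\log2$ and $-\gamma\log E(s)$.
If $2\gamma(K+2\pi)\le c_1$, it follows that \eqref{eq:spiral} applies to $\mu(s)$ for all $s\in\mathcal R_0$.

We obtain a holomorphic curve $\theta(s)$ in the regular part of $V$, with $\theta(s_0)=\theta_0$.
Taking $\gamma\le\delta/2$, we have on this curve
\[
\zeta=\xi+re^s\sigma,\qquad|\sigma-v|\le CE(s)^\gamma,\qquad\log(2+|\theta|)\le Cr+|\re s|.
\]

\emph{Step 4: the maximum principle.}
The function $u(\theta(s))$ is subharmonic.
So $c_0Sr$ is at most its integral against the harmonic measure of $\mathcal R_0$ at $s_0$.

On the horizontal sides, $\tau$ and $e^s$ are real.
As $v$ is real, \eqref{eq:hyp} gives
\[
u\le\rho\le Cre^{\re s}E(s)^\gamma+Cr+|\re s|.
\]
The density of the harmonic measure there is $O(e^{-|\re s|})$.
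The integral of $E^\gamma$ is bounded independently of $\ell$.
Hence these sides contribute $O(r)$, with a constant depending on $\gamma$ and $K$, and this is $\ll Sr$.

On the left side $u\le S\rho\le CSr$, and the harmonic measure is $O(e^{-K})$.
We choose $K$ so that this side contributes at most $c_0Sr/4$.

On the right side $u\le CSre^\ell$, and the density is $O(e^{-\ell})$.
Short segments of constant length at the two corners contribute at most $c_0Sr/4$.
Therefore $u\gtrsim Sre^\ell$ at a point of the right side at which $\im s$ is bounded away from $0$ and $\pi$.
Since $e^\ell\asymp\Lambda$, this point shows that $\omega^\Lambda$ is charged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
If (PL) fails, there is a charged frame.
From any charged frame, Lemma~\ref{lem:wall} and Proposition~\ref{prop:transport} produce another one with the same $\xi$, whose radius is larger and critical.
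This can be repeated indefinitely, although the number of critical radii is bounded.
\end{proof}

\section{Surfaces and hypersurfaces}\label{sec:surf}

It remains to check the affine hypothesis of Theorem~\ref{thm:suff} for surfaces.
We use the following analogue of the fact that localizations of a polynomial at infinity omit a variable \cite[Section 10.2]{H2}.

\begin{proposition}\label{prop:cylinder}
Every remote limit variety is invariant under a nonzero one-parameter group of translations.
If $d\le2$, every remote velocity variety is affine.
\end{proposition}

\begin{proof}
Take a semialgebraic curve of frames $\omega(s)$, $s\to\infty$, as in Lemma~\ref{lem:limits}(2).
Let $c(s)$ be the Chow form of $V_{\omega(s)}$, normalized semialgebraically to have norm one.
It has a limit $c_\infty$, and $sc'(s)\to0$.
Affine maps act linearly on Chow forms, so $sc'(s)$ differs by a scalar multiple of $c(s)$ from the action on $c(s)$ of the vector field
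\[
-\frac{sa'+sy'h}{y}\,\partial_h-\frac{s\xi'+sr'x}{r}\cdot\partial_x.
\]
Here $sy'/y$ and $sr'/r$ are bounded, while $s|\xi'|/r\asymp|\xi|/r\to\infty$.
Divide by the norm of the constant part of the field and let $s\to\infty$.
We find that $c_\infty$ is an eigenvector of a nonzero constant vector field $(h_0,x_0)$.
This proves the first claim.

If $d=1$, velocity varieties are points.
Let $d=2$, and let $Z$ be a remote conic component of exponent $\pm1$.
If the exponent is $1$, then $Z$ is both a cone and a cylinder over an irreducible curve, so it is a plane.
If the exponent is $-1$, conjugation by the dilations shows that $Z$ is invariant in both directions $(h_0,0)$ and $(0,x_0)$.
When $x_0\ne0$, the irreducible curve $Z_1$ is a line parallel to $x_0$.
When $x_0=0$, we have $Z=\CC\times Z_1$, so $Z_1$ is a cone and again a line.
\end{proof}

\begin{theorem}\label{thm:main}
Let $V$ have dimension at most two or codimension at most one.
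Then $V$ satisfies \textup{(PL)} if and only if it satisfies \textup{(H)}, \textup{(G)} and \textup{(R)}.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{thm:nec}.
For $d\le2$, sufficiency follows from Theorem~\ref{thm:suff} and Proposition~\ref{prop:cylinder}.
Theorem~\ref{thm:suff} also covers $V=\CC^{1+n}$.

For a hypersurface, by Theorems~\ref{thm:BN} and \ref{thm:H} it suffices to show that (H) implies H\"ormander's condition.
If that condition fails, then for every $j$ there is a holomorphic root with $\im\tau>j$ on a ball with radius $j$ and real center $\xi_j$.
Take $a_j+iy_j=\tau(\xi_j)$ and $r_j=\sqrt j$.
By the Schwarz--Pick lemma, $(\tau(\xi_j+r_jx)-a_j)/y_j\to i$ for every $x$.
So the hyperplane $h=i$ is a component of a limit variety of aperture $0$, contrary to (H).
\end{proof}

\begin{corollary}\label{cor:four}
A system in at most four variables is of evolution if and only if all its characteristic varieties satisfy \textup{(H)}, \textup{(G)} and \textup{(R)}.
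The same holds in any number of variables if the characteristic varieties have dimension at most two.
For such systems with algebraic coefficients, evolution is decidable.
\end{corollary}

\begin{proof}
The first two statements follow from Theorems~\ref{thm:BN} and \ref{thm:main}.
For the last one, the associated primes can be computed by primary decomposition.
The Chow points of the limit varieties, paired with their apertures, form an explicit semialgebraic set, and components correspond to irreducible factors of Chow forms.
Being conic of exponent $q$ means being tangent to $h\partial_h+qx\cdot\partial_x$.
In (G) we may let $q$ be real, since for irrational $q$ such a component is the product of $\CC$ and a cone.
Thus the three conditions are first-order sentences over $\RR$, and the Tarski--Seidenberg theorem decides them.
\end{proof}

\begin{example}\label{ex:main}
For $m\ge1$, consider the system
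\[
D_tu-D_1D_2^mu=f_1,\qquad D_3u-iD_2u=f_2
\]
in $\RR^4$.
Each of the two operators is of evolution by Theorem~\ref{thm:H}.
Up to the sign of $\zeta_1$, the characteristic variety is $\{\tau=\zeta_1\zeta_2^m,\ \zeta_3=i\zeta_2\}$.
A nonempty limit variety requires $\xi_2,\xi_3=O(r)$, so it is a real translate of
\[
\{x_3=ix_2,\quad c_1+c_2h=(c_3+c_4x_1)x_2^m\},
\]
with real $c_k$ that are not all zero.
If $h$ is constant on a component, it is real, so (H) holds.
A conic component of nonzero exponent is either the product of $\CC$ and a cone, or has exponent $1/m$ or $1/(m+1)$.
Hence (G) always holds, and (R) holds for $m\ge2$.

For $m=1$, the frames $(0,j^3,(j^2,0,0),j)$ give the limit variety $\{h=x_2,\ x_3=ix_2\}$ of aperture $0$.
Its velocity variety $\CC\times\{(1,i)\}$ and the dilates of this line have no real point, so (R) fails.
Thus the system is of evolution if and only if $m\ge2$.
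\end{example}

\begin{example}
For $V=\{\tau^2=\zeta_1^3\zeta_2,\ \zeta_3=i\zeta_2\}$, the frames $(0,j^{7/2},(j^2,0,0),j)$ give $Z=\{h^2=x_2,\ x_3=ix_2\}$.
This component is conic of exponent $2$, and $0\notin Z_1$.
So (G) fails, and no system with this characteristic variety is of evolution.
\end{example}

\begin{thebibliography}{99}
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{BG} C.~Boiti and E.~Gallucci, The overdetermined Cauchy problem for $\omega$-ultradifferentiable functions, \emph{Manuscripta Math.} 155 (2018); arXiv:1511.07307.
\bibitem{BM04} C.~Boiti and R.~Meise, Characterization of algebraic curves that satisfy the Phragm\'en--Lindel\"of principle for global evolution, \emph{Results Math.} 45 (2004), 201--229.
\bibitem{BM11} C.~Boiti and R.~Meise, The Phragm\'en Lindel\"of condition for evolution for quadratic forms, \emph{Funct. Approx. Comment. Math.} 44 (2011), 111--131.
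\bibitem{BN} C.~Boiti and M.~Nacinovich, The overdetermined Cauchy problem, \emph{Ann. Inst. Fourier} 47 (1997), 155--199.
\bibitem{BMT04} R.~W.~Braun, R.~Meise and B.~A.~Taylor, The geometry of analytic varieties satisfying the local Phragm\'en--Lindel\"of condition and a geometric characterization of the partial differential operators that are surjective on $\mathcal A(\RR^4)$, \emph{Trans. Amer. Math. Soc.} 356 (2004), 1315--1383.
\bibitem{BMT06} R.~W.~Braun, R.~Meise and B.~A.~Taylor, Characterization of global Phragm\'en--Lindel\"of conditions for algebraic varieties by limit varieties only, \emph{Ann. Polon. Math.} 88 (2006), no.~1.
\bibitem{Chi} E.~M.~Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.
\bibitem{Ehr} L.~Ehrenpreis, \emph{Fourier Analysis in Several Complex Variables}, Wiley, 1970.
\bibitem{H68} L.~H\"ormander, On the characteristic Cauchy problem, \emph{Ann. of Math.} 88 (1968), 341--370.
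\bibitem{H2} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.
\bibitem{LG} P.~Lelong and L.~Gruman, \emph{Entire Functions of Several Complex Variables}, Springer, 1986.
\bibitem{MTV} R.~Meise, B.~A.~Taylor and D.~Vogt, Phragm\'en--Lindel\"of principles on algebraic varieties, \emph{J. Amer. Math. Soc.} 11 (1998), 1--39.
\bibitem{Nac} M.~Nacinovich, Cauchy problem for overdetermined systems, \emph{Ann. Mat. Pura Appl.} 156 (1990), 265--321.
\bibitem{Pal} V.~P.~Palamodov, \emph{Linear Differential Operators with Constant Coefficients}, Springer, 1970.
\bibitem{RY} N.~Roytwarf and Y.~Yomdin, Bernstein classes, \emph{Ann. Inst. Fourier} 47 (1997), 825--858.
\end{thebibliography}

\end{document}
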